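\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\begin{document}
\title{Strong hydrodynamic limit for attractive particle systems on $\Z$
with unbounded occupation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove almost sure Euler hydrodynamics for attractive misanthrope
processes on $\Z$ with bounded jump rates, with no bound on the number of
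particles per site and no knowledge of the invariant measures. The jump
kernel needs only a first moment. The initial profile may be any Radon
measure without atoms, and we show that atoms cannot be allowed. The
exceptional null set is the same for all initial configurations, which may
therefore depend on the Poisson clocks. This extends the theorem of
Bahadoran, Guiol, Ravishankar and Saada (2010).
\end{abstract}

\section{Introduction}

On the Euler scale $(Nx,Nt)$, the density field of an asymmetric
conservative particle system is expected to approach the entropy solution of
a scalar conservation law. This hydrodynamic limit is called \emph{strong}
when it holds for almost every realization of the Poisson clocks that drive
the system.

The first strong laws concerned exclusion processes \cite{rost,afs} and the
totally asymmetric $K$-exclusion process \cite{sep}. Following the weak laws
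of \cite{rez01,bgrs06}, Bahadoran, Guiol, Ravishankar and Saada
\cite{bgrs10} obtained a strong law for attractive misanthrope processes on
$\Z$ with a finite-range kernel and at most $K<\infty$ particles per site.
Their theorem needs no information on the invariant measures. It was extended
to kernels with a third moment and positive mean in \cite{mrs}, and to random
environments in \cite{bgrs14}.

For unbounded occupation numbers, the results we know rely on explicit
product invariant measures \cite{av,rez91,bgrs02,bmrs} or on a special
variational structure. The survey \cite[Section 2.2]{bgrs19} singles out the
compact state space as the drawback of the general theory. There are two
obstacles. First, equilibria are not known to exist at high densities, so a
positive fraction of the mass might condense on a vanishing fraction of the
sites. Second, the passage to general initial data rests on the macroscopic
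stability property of Bramson and Mountford \cite{bm}. This property reflects
the fact that opposite discrepancies between two coupled systems cannot cross
many times without annihilating. When occupation numbers are unbounded, a
single jump may cross arbitrarily many discrepancies, and there is no uniform
lower bound on the chance of annihilation.

In this paper we remove the bound on occupation numbers, for all bounded
attractive rates and all irreducible kernels with a first moment. The initial
configurations are only required to have a limiting profile without atoms. In
particular, all their mass may lie in piles of size $o(N)$. We also strengthen
the conclusion: \emph{one} set of clocks of full probability works for
\emph{all} initial sequences. For kernels that are not nearest-neighbor, this
seems to be new even for the exclusion process. We do not treat unbounded
rates, and we do not decide whether condensation actually occurs; the proof
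covers both possibilities.

The main new step is a strong maximum principle for the configuration seen
from a large pile (Lemma \ref{pile}). It shows that a jump passing over the
pile has, on average, a rate determined by the height of the pile. Two
coupled systems then use such jumps together, and discrepancies do not cross
the pile. Uniformity comes from martingale estimates strong enough to survive
a union bound over $e^{O(N)}$ initial states.

Several other ingredients are borrowed. The classification of equilibria
follows Liggett's coupling argument \cite{lig76}, and the interpolation of the
flux follows \cite{bgrs06}. Lemma \ref{weighted} is a weighted form of
Rezakhanlou's microscopic entropy inequality \cite{rez91}, and the use of
Hamilton--Jacobi equations is in the spirit of \cite{sep,rez01}. Identity
\eqref{entropy} is a version of the entropy inequality for monotone schemes
\cite{cm}, and the final step doubles variables as in \cite{cl84}.

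Section \ref{s:results} describes the model and the results. Section
\ref{s:constant} treats constant profiles, Section \ref{s:crossing} controls
crossings of discrepancies, and Section \ref{s:cauchy} solves the Cauchy
problem. The appendices deal with equilibria and with atoms.

\section{Notation and results}\label{s:results}

Fix $K\in\N\cup\{\infty\}$. Let $\X$ be the set of configurations
$\eta:\Z\to\{0,1,2,\dots\}$ with $\eta\le K$, with the product topology. We
write $\tau_x\eta=\eta(x+\cdot)$. A function is \emph{local} if it depends on
finitely many sites.

\subsection{The system and its graphical construction}

The process has generator
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y\in\Z}p(y-x)\,b(\eta(x),\eta(y))\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
where $\eta^{x,y}$ is obtained by moving a particle from $x$ to $y$. Here $p$
is a probability on $\Z$ and $b\ge0$. We assume:
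\begin{itemize}
\item[(A1)] for every $z\ne0$, either $z$ or $-z$ is a sum of elements of the
support of $p$;
\item[(A2)] $m:=\sum_z|z|p(z)<\infty$;
\item[(A3)] $b$ is bounded, $b(0,\cdot)=0$, $b(1,k)>0$ for all $k<K$, and
$b(\cdot,K)=0$ if $K<\infty$;
\item[(A4)] $b$ increases, in the wide sense, with its first argument and
decreases with its second.
\end{itemize}
For $K<\infty$ these conditions follow from those of \cite{bgrs10}. For
$K=\infty$, examples outside the class with product equilibria found in
\cite{coc} are $b(n,k)=\ind_{\{n>0\}}/(1+k)$ and $b(n,k)=n/(n+k+1)$. After a
change of time scale we may suppose that $b\le1$ and $p(0)=0$. We put
\[
V=2m,\qquad m_M=\sum_{|z|>M}|z|p(z),
\]
and call $x\to y$ an \emph{edge} if $p(y-x)>0$.

Let $\omega$, with law $\Prob$, be a Poisson process of \emph{marks}
$(t,x,z,u)\in\R^+\times\Z^2\times(0,1]$, with intensity $p(z)\,dt\,du$ for each
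$(x,z)$. Such a mark moves a particle from $x$ to $x+z$ if and only if
$u\le b(\eta_{t-}(x),\eta_{t-}(x+z))$. Each site is an end of marks at rate
$2$. The sites that can influence a given space-time point are therefore
dominated by a nonexplosive branching process. Thus, for almost every
$\omega$, the evolution is defined for all initial configurations at once.

The \emph{span} of a mark is the interval between its ends. The mark
\emph{covers the bond} $y$ if its span contains $y$ and $y+1$. Each bond is
covered at rate $m$. Define the height function by $h_0(0)=0$,
$h_0(y)-h_0(y-1)=\eta_0(y)$, and
\[
h_t(y)=h_0(y)-\{\text{net number of rightward jumps across the bond $y$ by time }t\}.
\]
Then $h_t(y)-h_t(y-1)=\eta_t(y)$ for all $t$.

\subsection{Main result}

For a sequence $(\eta^N_0)$ of initial configurations, with evolutions
$\eta^N_t$ and heights $h^N_t$, set
\[
\alpha^N(\eta)=N^{-1}\sum_y\eta(y)\delta_{y/N},\qquad
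H^N(x,t)=N^{-1}h^N_{Nt}(\lfloor Nx\rfloor).
\]
The flux $G$ is the $V$-Lipschitz function defined in \eqref{flux} below. For
$K<\infty$ it is the flux of \cite{bgrs10}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}, with $K\le\infty$. There is an event $\Omega_*$ of
probability one such that the following holds for every $\omega\in\Omega_*$.

Let $(\eta^N_0)$ be any sequence in $\X$ such that $\alpha^N(\eta^N_0)$
converges vaguely to a Radon measure $\mu_0$ without atoms. Let $U$ be the
viscosity solution of
\begin{equation}\label{hj}
\partial_tU+G(\partial_xU)=0
\end{equation}
whose initial datum $U_0$ is the primitive of $\mu_0$ vanishing at $0$. Then
$H^N\to U$ locally uniformly on $\R\times\R^+$. Consequently
$\alpha^N(\eta^N_{Nt})\to\partial_xU(\cdot,t)$ vaguely, uniformly on bounded
time intervals.

If $\mu_0=u_0\,dx$ with $u_0$ bounded, this limit is $u(\cdot,t)\,dx$, where
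$u$ is the entropy solution of $\partial_tu+\partial_xG(u)=0$ with datum
$u_0$.
\end{theorem}

\begin{remark}\rm
Theorem 2.1 of \cite{bgrs10} is the case in which $K<\infty$, $p$ has finite
range, and the initial configurations are independent of $\omega$. Here they
may be chosen after looking at all of $\omega$.
\end{remark}

The hypothesis on $\mu_0$ is automatic when $K<\infty$. It cannot be dropped
when $K=\infty$, as we show in Appendix \ref{a:atoms}.

\begin{proposition}\label{atoms}
Let $K=\infty$, $b(n,k)=\ind_{\{n>0\}}$ and $p(1)=p(2)=1/2$. There are two
deterministic initial sequences with the same profile $\delta_0$ whose
empirical measures at time $N/2$ have no common limit in probability.
\end{proposition}

\subsection{Monotonicity and invariant measures}

Let $\eta$ and $\xi$ evolve with the same marks, and denote the generator of
the pair by $\bar L$. Put $\zeta=\eta-\xi$. We say that $x$ carries
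$\zeta^+(x)$ positive and $\zeta^-(x)$ negative \emph{discrepancies}.

If a mark on $x\to y$ is used by $\eta$ alone, (A4) forces $\zeta(x)>0$ or
$\zeta(y)<0$, and symmetrically for $\xi$. So a mark does one of three things:
it leaves $\zeta$ unchanged, it moves one discrepancy from one of its ends to
the other, or it annihilates two opposite discrepancies lying at its ends. In
particular the order $\eta\le\xi$ is preserved. We write
\[
\Gamma_{x,y}=|b(\eta(x),\eta(y))-b(\xi(x),\xi(y))|,\qquad
a_{x,y}=\Gamma_{x,y}\ind_{\{\zeta(x)\zeta(y)<0\}}.
\]
Annihilations on $x\to y$ occur at rate $p(y-x)a_{x,y}$.

Let $\mathcal J$ be the set of shift-invariant stationary laws $\nu$ with
$\nu[\eta(0)]<\infty$. The \emph{density} of a configuration is the limit of
its spatial averages. The next statement, proved in Appendix \ref{a:inv},
extends \cite[Proposition 3.1]{bgrs06} to $K=\infty$.

\begin{proposition}\label{inv}
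(i) Under any shift-invariant stationary law of the pair, almost surely
$\eta\le\xi$ or $\eta\ge\xi$.

(ii) There are a closed set $\mathcal R\subset[0,\infty)$ and laws
$\nu^\rho\in\mathcal J$, $\rho\in\mathcal R$, such that $\nu^\rho$ is the only
element of $\mathcal J$ with almost sure density $\rho$, and every element of
$\mathcal J$ is a mixture of these laws. The set $\mathcal R$ contains $0$,
and contains $K$ if $K<\infty$. For $\rho\le\rho'$, the laws $\nu^\rho$ and
$\nu^{\rho'}$ have a shift-invariant coupling with $\eta\le\xi$.
\end{proposition}

Let $\rho_c=\sup\mathcal R$. Define
\begin{equation}\label{flux}
G(\rho)=\nu^\rho(j)\quad(\rho\in\mathcal R),\qquad
j(\eta)=\sum_z z\,p(z)\,b(\eta(0),\eta(z)).
\end{equation}
Extend $G$ linearly on the bounded gaps of $\mathcal R$, and by constants on
$(-\infty,0]$ and, if $\rho_c<\infty$, on $[\rho_c,\infty)$. In the ordered
coupling, $\eta(0)\ne\xi(0)$ with probability at most $\rho'-\rho$. Hence $G$
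is $V$-Lipschitz.

\section{Almost sure hydrodynamics for constant profiles}\label{s:constant}

Call a sequence $(\eta^N_0)$ \emph{admissible} if, for every $A$,
\[
\sum_{|x|\le AN}\eta^N_0(x)=O(N),\qquad \max_{|x|\le AN}\eta^N_0(x)=o(N).
\]
A sequence whose limiting profile has no atoms is admissible. From now on we
usually omit the index $N$ from configurations.

A \emph{box} is a rectangle $\mathcal B=[x_1,x_2]\times[t_1,t_2]$ with rational
corners. For two admissible sequences, we set
\[
\av{F}_N=N^{-2}\int_{Nt_1}^{Nt_2}\sum_{x/N\in[x_1,x_2]}F(\tau_x\eta_t,\tau_x\xi_t)\,dt .
\]
We denote by $\av F$ the limit along a subsequence.

Fix a countable dense set $\mathcal D$ of finite densities in $[0,\rho_c]$,
containing $\rho_c$ if $\rho_c<\infty$.

\begin{proposition}\label{planes}
For almost every $\omega$ and every $r\in\mathcal D$, there is a configuration
$\xi^r_0$, independent of $N$, whose evolution has the following properties.

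(i) Its rescaled height converges locally uniformly to $rx-tG(r)$.

(ii) On every box,
$\lim_{n\to\infty}\limsup_{N}\av{(\xi^r(0)-n)^+}_N=0$.

(iii) If $r\in\mathcal R$, then $\av{F(\xi^r)}_N\to|\mathcal B|\,\nu^r(F)$ for
every box and every bounded local $F$.
\end{proposition}

\subsection{Lemmas}

Poisson tail bounds and the Borel--Cantelli lemma give two facts, almost
surely for all $A,T\in\N$.
\begin{itemize}
\item[(P1)] Uniformly in $|y|\le AN$ and $0\le t\le t'\le T$, at most
$mN(t'-t)+o(N)$ marks cover the bond $y$ during $[Nt,Nt']$.
\item[(P2)] Up to time $NT$, only $o(N)$ marks with $|z|\ge N$ have a span that
meets $[-AN,AN]$.
\end{itemize}
The marks in (P2) have total rate $O(m_{N-1})=o(1)$. By (P1), the mass of an
admissible sequence in $[-AN,AN]$ stays $O(N)$ up to time $NT$, and $H^N$ is
locally $m$-Lipschitz in $t$ up to $o(1)$.

\begin{lemma}\label{small}
Almost surely, for all admissible sequences and all $A,T$,
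\[
\max_{|x|\le AN,\;t\le NT}\eta_t(x)=o(N).
\]
\end{lemma}

For the next lemma fix $A,T\in\N$ and put $I_N=\Z\cap[-AN,AN]$. Call a mark
\emph{inner} if both its ends lie in $I_N$. Let $g_N$ be a deterministic
measurable function of a mark and of the restrictions to $[-AN-1,AN]$ of two
height functions. Suppose that $g_N$ vanishes unless the mark is inner, and
that
\begin{equation}\label{gbound}
|g_N|\le C\Big(1+|z|+\sum_y(\eta+\xi)(y)\Big),
\end{equation}
where $y$ runs over the sites of $I_N$ within distance $C$ of the span. Let
$M^N_t$ be the sum of $g_N$ over the marks up to time $t$, each evaluated at
the state just before the mark, minus the corresponding integral against the
Poisson intensity.

\begin{lemma}\label{mart}
Almost surely, for all pairs of admissible sequences,
$\sup_{t\le NT}|M^N_t|=o(N^2)$.
\end{lemma}

We shall use this lemma for countably many functions only, all built from $b$,
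$p$ and countable families of parameters and test functions. We always take
$\omega$ outside the corresponding null sets, and pass to subsequences along
which all the averages that occur converge.

Write $\Sigma=1+\sum_{|x|\le C}(\eta+\xi)(x)$, for some constant $C$. A local
function $F$ is \emph{tame} if $|F|\le C\Sigma^2$ and if adding or removing one
particle changes $F$ by at most $C\Sigma$.

\begin{lemma}\label{averages}
Almost surely, the following hold for all pairs of admissible sequences and
all boxes, for functions $F$ in any countable family fixed in advance.

(a) If $F$ is local and $|F|\le C\Sigma$, then $\av{F\circ\tau_1}=\av F$.

(b) If $F$ is tame, then $\av{\bar LF}=0$.

(c) For every edge $x\to y$, $\av{\Sigma\,a_{x,y}}=0$.

(d) Uniformly over bounded real times $t_1\le t_2$,
\[
N^{-2}\sum_{x/N\in[x_1,x_2]}(h_{Nt_2}-h_{Nt_1})(x)=-\av{j(\eta)}_N+o(1).
\]

(e) On bounded continuous functions, $|\mathcal B|^{-1}\av\cdot$ is a
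shift-invariant stationary law of the pair, with marginals in $\mathcal J$. In
particular $\av{\ind_{\{\zeta(x)\zeta(y)<0\}}}=0$ for all $x,y$.
\end{lemma}

\subsection{Proof of Proposition \ref{planes}}

Choose $\rho^-\le r\le\rho^+$ in $\mathcal R$ with
$(\rho^-,\rho^+)\cap\mathcal R=\emptyset$, taking $\rho^\pm=r$ if
$r\in\mathcal R$. Independently of $\omega$, sample $\xi_0^-\le\xi_0^+$ from the
coupling of $\nu^{\rho^-}$ and $\nu^{\rho^+}$ in Proposition \ref{inv}. Let
$\xi_0(x)$ be $\xi^-_0(x)$ or $\xi^+_0(x)$ according to independent coin
tosses, with the bias chosen so that $\xi_0$ has density $r$ almost surely.
These three configurations are admissible, and $\xi_t^-\le\xi_t\le\xi_t^+$.

The process $\xi^\pm$ is stationary in space and time. By the multiparameter
ergodic theorem \cite[Chapter 6]{kr}, the normalized box averages of an
integrable function of $\xi^\pm$ converge almost surely to its conditional
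expectation given the invariant $\sigma$-field. Applied to
$(\xi^+(0)-n)^+$, this gives (ii). Applied to bounded local functions, it gives
a random limit law $\hat\nu^\pm$, the same for all boxes. This law lies in
$\mathcal J$ by Lemma \ref{averages}(e), and its expectation is
$\nu^{\rho^\pm}$. Hence it has almost sure density $\rho^\pm$, so it equals
$\nu^{\rho^\pm}$. This proves (iii).

Any limit of the normalized box averages of $\xi$ lies in $\mathcal J$,
stochastically between $\nu^{\rho^-}$ and $\nu^{\rho^+}$. It is therefore a
mixture of these two laws. By (ii), its mean is
$|\mathcal B|^{-1}\av{\xi(0)}$. Let $v$ be the slope of $G$ on
$[\rho^-,\rho^+]$, with $v=0$ if this interval is a point. Then
\[
\av{j(\xi)}=|\mathcal B|\,G(\rho^-)+v\big(\av{\xi(0)}-\rho^-|\mathcal B|\big).
\]
The rescaled heights of $\xi$ are monotone in $x$ and asymptotically Lipschitz
in $t$, so they have subsequential limits $H$ in $L^1_{\rm loc}$. By Lemma
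\ref{averages}(d), each limit is a weak solution of
\[
\partial_tH+G(\rho^-)+v(\partial_xH-\rho^-)=0,\qquad H(x,0)=rx.
\]
Thus $H=rx-tG(r)$. Since this function is continuous, the convergence is
locally uniform. By Fubini's theorem, for almost every $\omega$ some choice of
$\xi_0$ has all the required properties. \qed

\subsection{Proofs of the lemmas}

We start with an identity. For a function $\Phi$ on $\Z$, put
$\Phi'(k)=\Phi(k+1)-\Phi(k)$, $\Phi''=(\Phi')'$ and
$\Psi(k)=\sum_{0\le s<k}b(s,s)\Phi''(s)$. By (A4), $b(k,l)\le b(s,s)$ if
$k\le s\le l$, and $b(k,l)\ge b(s,s)$ if $l\le s\le k$. Hence
\begin{equation}\label{entropy}
\begin{split}
b(k,l)[\Phi'(l)-\Phi'(k-1)]={}&\Psi(l)-\Psi(k)+b(k,l)\Phi''(k-1)\\
&-\sum_{k\wedge l\le s<k\vee l}\Phi''(s)\,|b(k,l)-b(s,s)|.
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma \ref{small}]
We may assume $K=\infty$. Fix a rational $\delta>0$, and let $\bar\eta$ start
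from the constant configuration $\lceil\delta N\rceil$. Its law is
shift-invariant and has all exponential moments. Take $\Phi(k)=e^{\lambda k}$
with $\lambda=N^{-1/2}$. The terms $\Psi$ in \eqref{entropy} cancel in
expectation, so
\[
\frac d{dt}\Exp\,\Phi(\bar\eta_t(0))\le2\lambda^2\,\Exp\,\Phi(\bar\eta_t(0)).
\]
Therefore, for $t\le NT$,
\[
\Prob\big(\bar\eta_t(0)\ge\lceil\delta N\rceil+\delta N\big)\le e^{2T-\delta\sqrt N}.
\]
Take a union bound over sites and integer times, and use a Poisson bound
between integer times. Almost surely, for large $N$, we get
$\bar\eta_t(x)\le3\delta N$ for all $|x|\le AN$ and $t\le NT$.

Choose $M$ with $Tm_M<\delta$, and an integer $A'\ge A+1+M(mT+1)$. Let $c^-_t$
start from $-A'N$ and jump by $M$ whenever a mark with $|z|\le M$ covers the
bond $c^-_{t-}$. Let $c^+_t$ start from $A'N$ and jump by $-M$ according to the
same rule. Almost surely, for large $N$, the interval $(c^-_t,c^+_t]$ contains
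$[-AN,AN]$ up to time $NT$, and at most $3\delta N$ marks with $|z|>M$ cover
one of the two moving bonds. These events do not involve $\eta_0$.

For an admissible sequence and large $N$, the sum of
$(\eta_t-\bar\eta_t)^+$ over $(c^-_t,c^+_t]$ vanishes at time $0$. It can
increase only at one of these long marks, and then only by one. Hence
$\eta_t(x)\le6\delta N$ in the required region.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mart}]
A mark that is not inner can affect the restricted heights only if it covers
the bond $-AN-1$ or the bond $AN$. Almost surely, for large $N$, there are at
most $3mTN$ such marks before time $NT$. The restricted trajectories are
determined by $\omega$, by the initial configurations in $I_N$, and by two bits
for each such mark, telling which of the systems use it.

Fix $A_0\in\N$. Choose two initial configurations of mass at most $A_0N$ in
$I_N$, and a list of $\lceil3mTN\rceil$ pairs of bits. This choice defines an
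adapted process: inner marks act as usual, and boundary marks act as
prescribed by the list. A prescribed move is skipped if it is impossible, and
boundary marks are ignored once the list is exhausted. There are at most
$e^{cN}$ choices, where $c=c(A,A_0,T)$. The resulting processes include every
true restricted trajectory with initial masses at most $A_0N$.

Write $\int$ for integration against the Poisson intensity. For each choice and
each $\lambda\in\R$,
\[
\exp\Big\{\lambda M^N_t-\int_{[0,t]}(e^{\lambda g_N}-1-\lambda g_N)\Big\}
\]
is a nonnegative supermartingale. It exceeds $e^{(c+1)N}$ at some time with
probability at most $e^{-(c+1)N}$. Take $\lambda=\pm n/N$ with $n\in\N$, and
apply a union bound and the Borel--Cantelli lemma. Almost surely, for large
$N$ and all choices,
\begin{equation}\label{expmart}
\sup_{t\le NT}|M^N_t|\le\frac{(c+1)N^2}{n}
+\frac nN\int_{[0,NT]}g_N^2\,e^{n|g_N|/N}.
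\end{equation}

Now consider admissible sequences. By \eqref{gbound} and Lemma \ref{small},
$g_N=O(N)$ for all marks, and $g_N=o(N)$ for marks with $|z|\le M$. Moreover
$\int|g_N|=O(N^2)$, and the marks with $|z|>M$ contribute $O(m_MN^2)$ to this
integral. So the last term of \eqref{expmart} is at most
$C_nN^2(o(1)+m_M)$. Let $N$, then $M$, then $n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{averages}]
Choose $A$ so large that $[x_1-2,x_2+2]\subset[-A,A]$. By (P2), the marks that
are not inner contribute $o(N^2)$ to all the sums below, and so do their
intensities.

For (a), the two averages differ by boundary terms, which are negligible by
Lemma \ref{small}.

For (b), apply Lemma \ref{mart} to the jumps of
$\sum_{x/N\in[x_1,x_2]}F\circ\tau_x$. This sum is $o(N^2)$ at all times,
because the mass is $O(N)$ and each occupation number is $o(N)$.

For (c), note that $\sum_{I_N}|\zeta|$ is initially $O(N)$ and can increase only
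at the $O(N)$ boundary marks. So there are $O(N)$ inner annihilations. Giving
each the weight $\Sigma=o(N)$, we obtain (c) from Lemma \ref{mart}.

For (d), apply Lemma \ref{mart} to the jumps of the sum of heights. Their
compensator has rate $-\sum_{x/N\in[x_1,x_2]}j(\tau_x\eta)$, up to an error
$O(\sum_zp(z)|z|(|z|\wedge N))=o(N)$.

For (e), the mass bound gives tightness and finite means. Shift invariance and
stationarity follow from (a) and (b), applied to indicators of finite patterns
(see the beginning of Appendix \ref{a:inv}). The last assertion is Proposition
\ref{inv}(i).
\end{proof}

\section{Crossings of discrepancies}\label{s:crossing}

We now fix $\omega$ in the event $\Omega_*$ on which the conclusions of Section
\ref{s:constant} hold. In this section $\eta$ is any admissible sequence and
$\xi=\xi^r$, with $r\in\mathcal D$. The next proposition says that
discrepancies rarely jump over opposite ones, even when each jump is weighted
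by the number of discrepancies it crosses.

\begin{proposition}\label{crossing}
Let $x\to y$ be an edge, and let $w$ lie strictly between $x$ and $y$. For
either sign $\sigma$, and on every box,
\[
\av{\zeta^\sigma(w)\,\Gamma_{x,y}\,
\ind_{\{\zeta^{-\sigma}(x)+\zeta^{-\sigma}(y)>0\}}}=0 .
\]
\end{proposition}

By translation we may take $w=0$. The difficulty comes from large values of
$\eta(0)$, and is dealt with by the following lemma.

Let $K=\infty$, and let $\chi$ be either $\eta$ or $\eta\vee\xi$. For an integer
level $s$, write
\[
\theta=\chi\wedge s,\qquad B=b(s,s).
\]
Let $g(v)=\min\{1,(v-1)^+\}$. For integers $\Lambda\ge2$ and bounded functions
$F(s,\chi)$, put
\[
\Pi_\Lambda(F)=\Lambda\,\Big\langle\sum_{s\ge\Lambda^2}
g\Big(\frac{\chi(0)}{\Lambda s}\Big)F(s,\chi)\Big\rangle .
\]
This describes the configuration as seen from a particle in a large pile at the
origin, together with a level $s$ far below the top of the pile. Note that
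$\Pi_\Lambda(1)\le\av{\chi(0)}<\infty$.

\begin{lemma}\label{pile}
If $x\to y$ is an edge and $0$ lies strictly between $x$ and $y$, then
\[
\lim_{\Lambda\to\infty}\Pi_\Lambda\big(|b(\theta(x),\theta(y))-B|\big)=0.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{crossing}}

Lemma \ref{averages}(e) and Proposition \ref{planes}(ii) give, for all sites
$w_1,w_2,w_3$,
\begin{equation}\label{ui}
\av{(1+\xi(w_3))\,\ind_{\{\zeta(w_1)\zeta(w_2)<0\}}}=0.
\end{equation}
Since $\zeta^-(0)\le\xi(0)$, this settles the case $\sigma=-$. It also settles
the case $\sigma=+$ when $K<\infty$.

Let $K=\infty$ and $\sigma=+$. The contribution of
$\{\zeta(x)\zeta(y)<0\}$ vanishes by Lemma \ref{averages}(c). It remains to show
that $\av{\eta(0)\Gamma}=0$, where
\[
\Gamma=\Gamma_{x,y}\ind_{\{\zeta(0)>0,\ \zeta(x)\le0,\ \zeta(y)\le0\}}.
\]
On the event in this indicator, consider the levels $s$ such that
\[
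\max\{\Lambda^2,\xi(x),\xi(y)\}\le s\le\eta(0)/(2\Lambda).
\]
For such $s$ the factor $g$ equals $1$ for both choices of $\chi$. At the sites
$x$ and $y$, the truncation $\theta$ equals $\eta$ if $\chi=\eta$, and equals
$\xi$ if $\chi=\eta\vee\xi$. So $\Gamma$ is at most the sum of the two values
of $e:=|b(\theta(x),\theta(y))-B|$. Summing over $s$ gives
\[
\av{\eta(0)\Gamma}\le2\Pi^\eta_\Lambda(e)+2\Pi_\Lambda^{\eta\vee\xi}(e)
+2\Lambda\av{(\Lambda^2+\xi(x)+\xi(y))\Gamma}.
\]
If $\Gamma>0$, there is a negative discrepancy at $x$ or $y$ and a positive one
at $0$. Hence the last term is zero by \eqref{ui}. Let $\Lambda\to\infty$ and
use Lemma \ref{pile}. \qed

\subsection{Proof of Lemma \ref{pile}}

\emph{Step one: balance relations.} For both choices of $\chi$, and every tame
function $F$ of one configuration,
\begin{equation}\label{balance}
\av{(LF)(\chi)}=0.
\end{equation}
For $\chi=\eta$ this is Lemma \ref{averages}(b). For $\chi=\eta\vee\xi$, observe
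that $\chi$ obeys the rule of the graphical construction at every mark that is
not an annihilation. This is clear if the two configurations are ordered on the
ends of the mark. If they are not, the rate $b$ evaluated at $\chi$ lies between
the rates evaluated at $\eta$ and at $\xi$. So \eqref{balance} follows from
Lemma \ref{averages}(b) and (c).

Apply \eqref{balance} to $\Phi(\chi(0))$, where $\Phi$ vanishes on negative
integers and $\Phi''(s)=\ind_{\{s\ge n\}}$. By \eqref{entropy} and shift
invariance,
\begin{equation}\label{dissip}
\sum_zp(z)\Big\langle\sum_{s\ge n}
\ind_{\{\chi(0)\wedge\chi(z)\le s<\chi(0)\vee\chi(z)\}}
|b(\chi(0),\chi(z))-b(s,s)|\Big\rangle
\le\av{\ind_{\{\chi(0)>n\}}}\le\frac Cn .
\end{equation}

Occupation numbers are not tight under $\Pi_\Lambda$, so we compactify. Take the
countable family of all bounded functions of $(s,\chi)$ used below, including
rates and indicators of inequalities between occupation numbers, and close it
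under products and composition with jumps. Use it to map the pairs $(s,\chi)$
into a product of compact intervals. Let $\Pi$ be any subsequential weak limit
of $\Pi_\Lambda$ on this space.

Each function of the family is now a random variable under the finite measure
$\Pi$. Closed relations between these functions, such as those expressing (A4),
remain true almost surely. Statements about occupation numbers are read through
indicators. For example, ``$\theta(w)\ge s-l$ for some $l\in\N$'' is a countable
union of events. We must prove that $b(\theta(x),\theta(y))=B$ almost surely.

The measure $\Pi$ has three properties.
\begin{itemize}
\item[(a)] Almost surely $\theta(0)=s$, and $|\chi(w)-s|>l$ for all $w\in\Z$
and $l\in\N$.
\item[(b)] Almost surely, if an edge $w\to w'$ has exactly one end where
$\chi>s$, then $b(\chi(w),\chi(w'))=b(\theta(w),\theta(w'))=B$.
\item[(c)] If $F(s,\chi)$ is local, has bounded increments in $\chi$, and
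satisfies $|F|\le Cs$, then $\Pi(LF)=0$. The same holds with $\Pi$ restricted to
$\{B=0\}$ or to $\{B>0\}$.
\end{itemize}
The first part of (a) holds on the support of the weight $g$. For the second,
\[
\Pi_\Lambda(|\chi(w)-s|\le l)\le\Lambda(2l+1)\av{\ind_{\{\chi(0)>\Lambda^3\}}}\to0.
\]
For (b), use \eqref{dissip} with $n=\Lambda^2$, and note that the truncated rate
lies between the true rate and $B$. For (c), apply \eqref{balance} to the tame
function $\Lambda\sum_{s\ge\Lambda^2}g(\chi(0)/(\Lambda s))F(s,\chi)$. A unit
change of $\chi(0)$ changes the factor $g$ by at most $1/(\Lambda s)$, for at
most $(\chi(0)+1)/\Lambda$ values of $s$. Hence $\Pi_\Lambda(LF)=O(1/\Lambda)$.
The restricted versions follow by multiplying $F$ by polynomials in $B$.

From now on the \emph{rate} of an edge $w\to w'$ means
$b(\theta(w),\theta(w'))$. A site is \emph{neutral} if all edges entering or
leaving it have rate $B$. By (a) and (b), the following hold almost surely.
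Every site with $\theta=s$ is neutral, and a jump does not change the value of
$\theta$ there. On edges with an end where $\theta<s$, the rate is also the true
rate for $\chi$.

Suppose that $F\ge0$ is bounded and local, with $\Pi(F)=0$. Then (c) gives
\[
\Pi\big(b(\chi(w),\chi(w'))F(s,\chi^{w,w'})\big)=0
\]
for every edge $w\to w'$. By iteration we obtain:
\begin{itemize}
\item[(d)] An almost sure property of the form $F=0$ remains true, almost
surely, after any finite sequence of jumps, each of which has positive true rate
when it is performed.
\end{itemize}

Finally, choose a directed walk $(v_i)_{i\in\Z}$ along edges, with $v_0=0$, that
visits $x$ at a negative index and $y$ at a positive index. Such a walk exists
by (A1). Indeed, if $p$ charges both half-lines, its support generates $\Z$ as a
semigroup. If it charges only one, it charges the unit step in that direction.

\medskip
\emph{Step two: the event $\{B=0\}$.} We prove by induction on $k\ge0$ that,
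almost surely on this event, $v_k$ is neutral and all edges leaving a site with
$\theta>\theta(v_k)$ have rate zero. This is true for $k=0$, since
$\theta(0)=s$.

Assume it for $k$. Let $w'\to w$ be an edge with
$\theta(w)\ge\theta(v_{k+1})$. If $\theta(w')>\theta(v_k)$, its rate is zero by
the induction hypothesis. Otherwise its rate is at most
$b(\theta(v_k),\theta(v_{k+1}))=0$. So no edge entering such a site $w$ has
positive rate.

In particular $F=\theta(v_{k+1})$ cannot increase. By (c) it cannot decrease
either, so $v_{k+1}$ is neutral. It follows that
$F=(\theta(w)-\theta(v_{k+1}))^+$ cannot increase, for any site $w$. By (c) again
it cannot decrease, which completes the induction. Thus $y$ is neutral, as
required.

\medskip
\emph{Step three: the event $\{B>0\}$.} For $k\ge0$ define
\[
s_k=\max_I\,\min_{i\in I}\theta(v_i),
\]
where $I$ runs over the sets of $k+1$ consecutive integers containing $0$. Then
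$s=s_0\ge s_1\ge\cdots$, and a jump changes $s_k$ by at most one. Call a site $w$
\emph{$k$-high} if $\theta(w)\ge s_k-l$ for some $l\in\N$. This property is not
affected by finitely many jumps.

We prove by induction that, almost surely on $\{B>0\}$, every $k$-high site is
neutral. This suffices, because $\max\{\theta(x),\theta(y)\}\ge s_k$ for large
$k$. The case $k=0$ follows from (a) and (b). Assume the statement for $k$. We
first show that
\begin{equation}\label{sign}
\begin{gathered}
\text{edges leaving a $(k+1)$-high site have rate at least $B$,}\\
\text{and edges entering it have rate at most $B$.}
\end{gathered}
\end{equation}

Let $\theta(w)\ge s_{k+1}-l$. We may assume that $w$ is not $k$-high, so that
$s_k-s_{k+1}$ exceeds every integer. We need only consider edges whose other end
is not $k$-high, since all other edges have rate $B$. Take an interval $I$
attaining $s_k$. Let $v'\to v$ be the step of the walk that enters $I$, and
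$\bar v\to v''$ the step that leaves it. Extending $I$ by one index on either
side shows that
\[
\theta(v'),\ \theta(v'')\le s_{k+1},\qquad\text{while}\qquad
\theta(v),\ \theta(\bar v)\ge s_k .
\]

The site $v$ is neutral, so the edge $v'\to v$ has rate $B>0$. Move particles
along this edge one at a time. The site $v$ stays $k$-high, so by (d) the rate
stays equal to $B$. Using (A4), we get
\begin{equation}\label{margin}
b(\theta(v')-i,\theta(v))\ge B\qquad\text{for every }i\in\N.
\end{equation}
If $w\to w'$ and $w'$ is not $k$-high, then $\theta(w')\le\theta(v)$. Also
$\theta(w)\ge\theta(v')-l$. So \eqref{margin} proves the first half of
\eqref{sign}.

If $w'\to w$ and $w'$ is not $k$-high, the rate of this edge is at most
$b(\theta(\bar v),\theta(w))$. We claim that this is at most $B$. If
$\theta(w)\ge\theta(v'')$, the claim follows from the neutrality of $\bar v$.
Otherwise $0<\theta(v'')-\theta(w)\le l$. Move this many particles out of $v''$,
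along one fixed edge. Each of these jumps has rate at least $B$: by neutrality
and (d) if the target is $k$-high, and by \eqref{margin} if it is not.
Afterwards $v''$ holds $\theta(w)$ particles and $\theta(\bar v)$ has not
decreased. By (d), the edge $\bar v\to v''$ still has rate $B$. The claim follows
from (A4), and \eqref{sign} is proved.

Define the drift of a site by
\[
\Delta_w=\sum_zp(z)\big[b(\theta(w-z),\theta(w))-b(\theta(w),\theta(w+z))\big].
\]
By \eqref{sign}, a $(k+1)$-high site has $\Delta_w\le0$, with equality only if it
is neutral. Fix $w$. Let $W$ be the finite set consisting of $w$ and the sites on
which $s_{k+1}$ depends. For $l\in\N$, put
\[
F(\theta)=l^{-|W|}\sum_{\kappa\in\{0,\dots,l-1\}^W}
\max\big\{\theta(w)+\kappa(w),\ s_{k+1}(\theta+\kappa)-3l\big\}.
\]
Let $\nabla_{w'}F$ be the increment of $F$ when $\theta(w')$ increases by one. It
lies in $[0,1]$, and it vanishes unless $\theta(w')\ge s_{k+1}-4l$. Also
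$\nabla_wF=1$ when $\theta(w)\ge s_{k+1}-l$. Because of the averaging over
$\kappa$, all second differences of $F$ are $O(1/l)$. Hence, almost surely on
$\{B>0\}$,
\[
LF\le\sum_{w'\in W}\nabla_{w'}F\;\Delta_{w'}+\frac Cl
\le-|\Delta_w|\,\ind_{\{\theta(w)\ge s_{k+1}-l\}}+\frac Cl ,
\]
where $C$ does not depend on $l$. Sites with $\theta=s$ may be included in the
sum because their drift is zero. Integrate, use (c), and let $l\to\infty$. We
find that $\Delta_w=0$ whenever $w$ is $(k+1)$-high. This completes the
induction and the proof. \qed

\section{The Cauchy problem}\label{s:cauchy}

\subsection{Preliminary results}

We use the following standard facts about \eqref{hj}, for a $V$-Lipschitz
function $G$. Each continuous initial datum gives a unique continuous viscosity
solution. Any two solutions satisfy the comparison principle on cones
\cite{cl83}:
\begin{equation}\label{cone}
(U-U')(x,t+\eps)\le\max_{|y-x|\le V\eps}(U-U')(y,t).
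\end{equation}
For Lipschitz data, $\partial_xU$ is the entropy solution of the associated
conservation law \cite{kare}.

Our aim is a microscopic form of \eqref{cone} in which one solution is affine.
Let $\eta$ be admissible and $\xi=\xi^r$, with $r\in\mathcal D$. Let $D_t$ be the
height of $\eta_t$ minus the height of $\xi_t$, so that
$D_t(y)-D_t(y-1)=\zeta_t(y)$. Put
\[
d^N(x,t)=N^{-1}D_{Nt}(\lfloor Nx\rfloor).
\]
Let $\varphi\ge0$ belong to $C^1_c(\R\times[0,T])$, and let $f\ge0$ be
continuous. For $\sigma=\pm$, set
\[
Q^\sigma(t)=N^{-1}\sum_y\varphi(y/N,t)\,f(D_{Nt}(y)/N)\,\zeta^\sigma_{Nt}(y).
\]

\begin{lemma}\label{weighted}
Uniformly in $0\le t_1\le t_2\le T$,
\[
Q^\sigma(t_2)-Q^\sigma(t_1)\le\int_{t_1}^{t_2}\frac1N\sum_yf(D(y)/N)
\Big[\zeta^\sigma(y)\,\partial_t\varphi+
V|\partial_x\varphi|\,\ind_{\{\zeta^\sigma(y)>0\}}\Big]dt+o(1).
\]
Here the configurations are taken at time $Nt$, and $\varphi$ at $(y/N,t)$.
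\end{lemma}

\begin{proof}
By density we may take $\varphi$ and $f$ in countable families of smooth
functions, with $f$ and $f'$ bounded. If $\zeta^\sigma(y)>0$, let $q^\sigma_y$ be
the sum of $f(i/N)$ over the integers $i$ such that
\[
D(y-1)\wedge D(y)<i\le D(y-1)\vee D(y).
\]
Otherwise let $q^\sigma_y=0$. By Lemma \ref{small}, replacing
$f(D(y)/N)\zeta^\sigma(y)$ by $q^\sigma_y$ changes $Q^\sigma$, and the term
containing $\partial_t\varphi$, by $o(1)$. We bound the jump $J$ of
$N\sum_y\varphi(y/N,t)q^\sigma_y$ at a mark. The corresponding jump of $Q^\sigma$
is $J/N^2$.

A mark that changes $\zeta$ shifts $D$ by one unit on the bonds it covers. At each
of its ends, at most one term is added to or removed from $q^\sigma$. At a site
$w$ strictly between the ends, $q^\sigma_w$ changes by at most
$C\zeta^\sigma(w)/N$. Thus, for inner marks of a large enough window, $J$ is
bounded above by the right-hand side of \eqref{gbound}. For other marks
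$J\le CN$. By Lemma \ref{mart} and (P2), the marks with $|z|>M$ contribute at most
$(Cm_M+o(1))N^2$ in total.

Now let $|z|\le M$. Sums over $w$ will run over the sites strictly between the
ends. If the mark is an annihilation, or moves a discrepancy of sign $-\sigma$,
then
\[
J\le C\sum_w\zeta^\sigma(w).
\]

Suppose instead that it moves a discrepancy of sign $\sigma$ away from the site
$y$. The sum of $q^+-q^-$ over the span telescopes, and the mark does not change
it. So the total change of $q^\sigma$ over the span equals that of $q^{-\sigma}$,
which is at most $C\sum_w\zeta^{-\sigma}(w)/N$ in absolute value. By Lemma
\ref{small}, $q^\sigma$ changes by $f(D(y)/N)+o(1)$ at the arrival site, and by
$o(1)$ at intermediate sites. Expanding $\varphi$ around $y/N$, we obtain
\[
J\le|z|\,|\partial_x\varphi(y/N,t)|\,f(D(y)/N)+C\sum_w\zeta^{-\sigma}(w)+o(1).
\]

There are $O(N^2)$ relevant marks, so the terms $o(1)$ are negligible. By Lemma
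\ref{mart} and Proposition \ref{crossing}, the sums over $w$ contribute $o(N^2)$
in both cases. Finally, a discrepancy of sign $\sigma$ moves from $y$ to $y+z$ at
rate at most $(p(z)+p(-z))\ind_{\{\zeta^\sigma(y)>0\}}$. Apply Lemma \ref{mart} to
the remaining term, and let $M\to\infty$.
\end{proof}

\begin{lemma}\label{compare}
Fix $\eps>0$ and put $R=2(V+1)\eps$. The following bounds hold uniformly for
$(x,t)$ in compact sets.

(i) For every $r\in\mathcal D$,
\[
\inf_{|y-x|\le R/2}d^N(y,t)-o(1)\le d^N(x,t+\eps)\le\sup_{|y-x|\le R/2}d^N(y,t)+o(1).
\]

(ii) If $r=\rho_c<\infty$, then for every $\delta>0$,
\[
\inf_{x-\delta\le y\le x+R}d^N(y,t)-o(1)\le d^N(x,t+\eps)
\le\sup_{x-R\le y\le x+\delta}d^N(y,t)+o(1).
\]
\end{lemma}

\begin{proof}
Consider the upper bounds. It is enough to treat subsequences along which
$(x_N,t_N)\to(x,t)$ and the supremum at $(x_N,t_N)$ converges to some $k$. Fix
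$\gamma>0$. Let $f\ge0$ be continuous, equal to $0$ on $(-\infty,k+\gamma/2]$ and
to $1$ on $[k+\gamma,\infty)$.

(i) For $t'$ near $[t,t+\eps]$, take
$\varphi(y,t')=\varphi_0(|y-x|+V(t'-t))$. Here $\varphi_0$ is smooth and
nonincreasing, equal to $1$ up to $(V+\frac13)\eps$ and to $0$ beyond
$(V+\frac23)\eps$. Then $\partial_t\varphi=-V|\partial_x\varphi|$, so the
integrand in Lemma \ref{weighted} is nonpositive. Also $Q^\pm(t_N)=0$ for large
$N$. Hence $Q^\pm=o(1)$ uniformly on $[t_N,t_N+\eps]$.

Fix a small interval $I$ with rational ends and with $x$ in its interior. At
these times, only $o(N)$ discrepancies lie at sites of $NI$ where
$d^N\ge k+\gamma$. The increments of $D$ are $o(N)$ by Lemma \ref{small}.
Therefore, whenever $d^N(x_N,t')\ge k+2\gamma$, the whole interval $NI$ contains
$o(N)$ discrepancies, and $d^N(\cdot,t')$ has oscillation $o(1)$ on $I$.

Suppose that $d^N(x_N,t_N+\eps)\ge k+3\gamma$ for infinitely many $N$. Consider the
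final time interval on which $d^N(x_N,\cdot)\ge k+2\gamma$. During it, the average
of $d^N$ over $I$ increases by at least $\gamma-o(1)$. But throughout this
interval
\[
\sum_{y\in NI}|j(\tau_y\eta)-j(\tau_y\xi)|=o(N),
\]
by (A2) and the bound on the number of discrepancies. This contradicts Lemma
\ref{averages}(d).

(ii) Consider a limit law given by Lemma \ref{averages}(e). Its second marginal is
$\nu^{\rho_c}$, by Proposition \ref{planes}(iii). Its first marginal has density
at most $\rho_c$ almost surely, by Proposition \ref{inv}(ii). The pair is ordered,
and ordered stationary sequences with equal densities coincide. So $\eta\le\xi$
almost surely, that is,
\[
\av{\ind_{\{\zeta^+(0)>0\}}}=0\qquad\text{on every box.}
\]
Thus, for $\sigma=+$, we may use time-independent functions $\varphi$ in Lemma
\ref{weighted}, and the integral there is $o(1)$.

Choose $\varphi$ supported in $(x-R,x+\delta)$ and equal to $1$ near
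$[x-R/2,x]$. Then $Q^+(t_N)=0$ for large $N$, so $Q^+(t_N+\eps)=o(1)$. By (i),
$d^N(x_N-R/2,t_N+\eps)\le k+o(1)$. To reach $k+2\gamma$ at $x_N$, the function
$d^N$ would need at least $\gamma N$ positive discrepancies at sites where $f=1$.
This is impossible for large $N$.

The lower bounds are proved in the same way, with $k$ the limit of the infimum and
$f$ supported below $k$. In (ii) one again uses positive discrepancies: they are
needed to climb from below $k-2\gamma$ at $x_N$ to at least $k-o(1)$ at
$x_N+R/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\eta^N_0)$ be as in the theorem. Since $U_0$ is continuous,
$H^N(\cdot,0)\to U_0$ locally uniformly, and the sequence is admissible.

\medskip
\emph{Step one: comparison with affine functions.} Fix $\eps>0$ and
$R=2(V+1)\eps$. We claim that, uniformly for $(x,t)$ in compact sets and $r$ in
bounded subsets of $[0,K]$,
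\begin{equation}\label{step}
\begin{split}
\inf_{|y-x|\le R}[H^N(y,t)-r(y-x)]-o(1)&\le H^N(x,t+\eps)+\eps G(r)\\
&\le\sup_{|y-x|\le R}[H^N(y,t)-r(y-x)]+o(1).
\end{split}
\end{equation}
For $r\in\mathcal D$, this follows from Lemma \ref{compare}(i) and Proposition
\ref{planes}(i). All terms are Lipschitz in $r$, so the claim follows for
$r\le\rho_c$.

For $r>\rho_c$ we have $G(r)=G(\rho_c)$, and we use Lemma \ref{compare}(ii) with
$\delta\le R$. If $y\le x+\delta$, then
\[
H^N(y,t)-\rho_c(y-x)\le H^N(y,t)-r(y-x)+(r-\rho_c)\delta.
\]
This gives the upper bound as $\delta\to0$. The lower bound follows in the same
way from the points $y\ge x-\delta$.

By \eqref{cone}, the function $U$ also satisfies \eqref{step}, with no error term.

\medskip
\emph{Step two: doubling of variables.} Fix $A$, $T$ and $\gamma>0$, and put
$A'=A+2(V+1)T$. Choose a convex $C^1$ function $\psi$ that vanishes on
$(-\infty,0]$, whose derivative is Lipschitz and takes values in a bounded subset
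of $[0,K]$, and such that
\[
U_0(x)-U_0(y)\le\psi(x-y)+\gamma\qquad\text{for }|x|,|y|\le A'.
\]
This is possible because $U_0$ is nondecreasing and continuous, and is
$K$-Lipschitz when $K<\infty$. Let $\kappa$ be the Lipschitz constant of $\psi'$.
It does not depend on $\eps$. Define
\[
W_i(x,y)=H^N(x,i\eps)-U(y,i\eps)-\psi(x-y).
\]

Given $x$ and $y$, take $r=\psi'(x-y)$. Apply the upper bound of \eqref{step} to
$H^N$ at $x$, and the lower bound to $U$ at $y$. The terms $\eps G(r)$ cancel. We
obtain points $x'$ and $y'$, within distance $R$ of $x$ and $y$ respectively, such
that
\begin{align*}
W_{i+1}(x,y)&\le H^N(x',i\eps)-U(y',i\eps)-\psi(x-y)-r[(x'-y')-(x-y)]+o(1)\\
&\le W_i(x',y')+2\kappa R^2+o(1).
\end{align*}
Start from $x=y\in[-A,A]$ at a time $i\eps\le T$, and iterate down to time $0$.
All points stay in $[-A',A']$, and therefore
\[
H^N(x,i\eps)-U(x,i\eps)\le\gamma+8\kappa(V+1)^2T\eps+o(1).
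\]
Exchanging $H^N$ and $U$ gives the same bound for the opposite difference.
Intermediate times are handled by (P1) and the continuity of $U$. Let
$N\to\infty$, then $\eps\to0$, then $\gamma\to0$. This proves that $H^N\to U$
locally uniformly.

Summation by parts gives the convergence of the empirical measures against test
functions in $C^1_c(\R)$, uniformly on bounded time intervals. The local mass
bound extends it to continuous test functions with compact support. \qed

\appendix

\section{Proof of Proposition \ref{inv}}\label{a:inv}

As in the compact case \cite[Chapter I]{lig85}, a law $\nu$ is stationary if and
only if $\nu(Lf)=0$ for all bounded local $f$. Indeed, the set of sites that
influence a given space-time point has finite mean size. So the semigroup maps $f$
to a continuous function with summable single-site oscillations, and the identity
extends to such functions by truncation. By dominated convergence it suffices to
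test indicators of finite patterns. Since $Lf$ is bounded and continuous,
stationarity is preserved by weak limits. The same remarks apply to $\bar L$.

\medskip
(i) Let $\bar\nu$ be such a law. Test it against $|\zeta(0)|\wedge n$ and let
$n\to\infty$. Shift invariance gives $\sum_zp(z)\bar\nu(a_{0,z})=0$. So every
finite pattern in which an annihilation can occur has probability zero. Next,
testing against the indicator of a null pattern shows that any pattern from which
it can be reached by one mark is also null.

Consider a pattern with $\zeta(x)\zeta(y)<0$. By (A1), a simple directed path joins
$x$ and $y$ in one direction or the other. Take marks along this path with $u$ so
small that a particle moves whenever the source is nonempty and the target is not
full. This is possible by (A3), since the mass on the path is finite. Finitely
many such marks pack both configurations at the end of the path, and they are then
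ordered on it. Hence an annihilation has occurred, and the original pattern is
null.

\medskip
(ii) Under $\nu\in\mathcal J$, the density exists and is finite almost surely. It
is conserved by the dynamics, because the current across a bond in a finite time is
integrable. Conditioning on the density therefore writes $\nu$ as a mixture of
elements of $\mathcal J$ with constant densities. Let $\mathcal R$ be the set of
all $\rho$ for which some element of $\mathcal J$ has almost sure density $\rho$.
The empty configuration gives $0\in\mathcal R$, and the full one gives
$K\in\mathcal R$ if $K<\infty$.

Let $\nu,\nu'\in\mathcal J$ have almost sure densities $\rho\le\rho'$. Start the
pair from $\nu\otimes\nu'$, and take a limit point of the time averages of its law.
This is a shift-invariant stationary coupling of $\nu$ and $\nu'$, so it is ordered
by (i). On the invariant event $\{\eta\ge\xi\}$, the ergodic theorem and
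$\rho\le\rho'$ force $\eta=\xi$. Thus $\eta\le\xi$ almost surely, with equality if
$\rho=\rho'$. This proves uniqueness and gives the coupling.

Finally, let $\rho_n\in\mathcal R$ converge monotonically to $\rho<\infty$. A weak
limit $\nu$ of $\nu^{\rho_n}$ exists along a subsequence, and belongs to
$\mathcal J$. If $\rho_n$ increases, then $\nu$ has density at least $\rho$ by
stochastic domination, and mean at most $\rho$ by Fatou's lemma. If $\rho_n$
decreases, then $\nu$ has density at most $\rho$, and mean $\rho$ by domination by
$\nu^{\rho_1}$. In both cases its density is $\rho$ almost surely. So $\mathcal R$
is closed. \qed

\section{Remarks on atoms}\label{a:atoms}

\begin{proof}[Proof of Proposition \ref{atoms}]
This is a zero-range process, for which all products of identical geometric laws
are stationary. Hence $\mathcal R=[0,\infty)$ and $G(\rho)=3\rho/(2(1+\rho))$.

For the first sequence, put $N$ particles at the origin. They leave it at rate at
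most $1$. So at time $N/2$ the empirical measure of $(0,\infty)$ is at most
$1/2+o(1)$, with probability tending to one.

For the second, fix $k\in\N$ and put $k$ particles on each of the
$\lfloor N/k\rfloor$ sites just left of the origin. The profile is
$k\ind_{[-1/k,0]}$. In the entropy solution, the shock issued from $-1/k$ reaches
the origin at time $1/G(k)>2/3$. Therefore, for $x>0$,
\[
u(x,1/2)=\min\Big\{k,\ \big(\sqrt{3/(4x)}-1\big)^+\Big\}.
\]
The integral of $(\sqrt{3/(4x)}-1)^+$ over $(0,\infty)$ equals $3/4$. So there is a
continuous function $\phi$, with compact support in $(0,\infty)$ and values in
$[0,1]$, such that $\int\phi(x)u(x,1/2)\,dx>0.7$ for all large $k$.

Apply Theorem \ref{main} for each $k$, and let $k=k_N\to\infty$ slowly enough. The
resulting initial sequence has profile $\delta_0$. With probability tending to one,
its empirical measure at time $N/2$ gives $\phi$ an integral larger than $0.6$.
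\end{proof}

\end{document}
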